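# Encounter times of many random walkers on networks in polynomial time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the time that $R$ independent random walkers need to gather at one node of a network with $N$ nodes. The known exact expressions for its mean involve all $N^R$ configurations. We replace them by a short sum of products of single-walker propagators, with explicit weights and a rigorous error bound. For asynchronous motion with arbitrary irreducible transition matrices, we obtain the mean time and the distribution of the encounter node to precision $\varepsilon$, in time polynomial in the input length and $\log(1/\varepsilon)$. For synchronous motion the same holds up to a factor $\Gamma$, which measures how long the modes of one walker oscillate and equals one under detailed balance. This factor is unavoidable: the general synchronous problem is #P-hard, and the linear dependence on $\Gamma$ is optimal under the strong exponential time hypothesis. For two walkers on an undirected graph, all meeting times follow in matrix multiplication time, up to logarithms. We also compute the distribution of the encounter time.

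## I. Introduction

Random walks relate the structure of a network to the speed of the processes that it supports [1,2]. When several agents move on the same network, a basic quantity is the time until they coincide. It enters models of pursuit [3], transmission [4] and evolutionary dynamics [5].

Riascos and Sanders [6] expressed the mean time for $R$ walkers to reach a prescribed configuration through the eigenvalues and eigenvectors of the individual transition matrices. Their formula covers synchronous and asynchronous motion and has been extended to walkers with resetting [7]. It assumes diagonalizable matrices, treats one target at a time, and has up to $N^R$ terms. George, Patel and Bullo [3] allow encounters at any node, through a linear system on the same $N^R$ configurations. For two identical asynchronous walkers on an undirected graph, McAvoy [8] recently reduced the cost of all meeting times to $O(N^3\log^2N)$ operations. His method does not cover synchronous motion. In numerical analysis, exponential sums give compact inverses of Kronecker sums [9,10], with bounds that depend on the spectrum and on non-normality. Masetti and Robol [11] use them within a tensor-train iteration for absorption times of large Markov chains. To our knowledge, none of these approaches gives a cost polynomial in both $N$ and $R$ for arbitrary walkers.

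In this paper we obtain such a cost and determine where it ceases to be possible. Section II derives a sparse form of the collective Green's function that needs no eigenvectors and tolerates exponentially slow mixing. Section III applies it to synchronous walkers and proves a matching lower bound. Section IV treats asynchronous motion, which is tractable for all irreducible walkers, and Sec. V gives the distribution of the encounter time.

We use several known ideas. The reduction to a linear system on the targets is the defect technique [4], which also appears as the diagonal correction in Refs. [8,12]. The sparse form is a discrete-time relative of exponential sums, built from Newton interpolation and Lubbock's summation formula [13]. The lower bound uses the residue encoding of Stockmeyer and Meyer [14].

## II. General theory

### A. Master equation

Walker $r=1,\dots,R$ moves on $N\ge2$ nodes with an irreducible transition matrix $\mathbf W^{(r)}$. The configuration $\vec X_t$ has propagator $\mathcal W^t$, where $\mathcal W$ is one of

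$$
\mathcal W^{\rm S}=\bigotimes_{r=1}^R\mathbf W^{(r)},\qquad
\mathcal W^{\rm A}=\frac1R\sum_{r=1}^R\mathbf I\otimes\cdots\otimes\mathbf W^{(r)}\otimes\cdots\otimes\mathbf I. \tag{1}
$$

These describe synchronous and asynchronous motion. The product $\mathcal P^\infty$ of the individual stationary distributions is stationary for both. Let $p$ be the smallest positive transition probability of any walker, and $P_{\min}$ the smallest stationary probability. Following a path from the most probable node gives $P_{\min}\ge p^{N-1}/N$.

We fix a list $\mathcal S$ of $m$ target configurations and a start $\vec i\notin\mathcal S$, and define

$$T=\min\{t:\vec X_t\in\mathcal S\}.$$

The choice $\mathcal S=\{(j,\dots,j):1\le j\le N\}$ gives the first encounter anywhere. For one target $\vec j$ and an irreducible aperiodic $\mathcal W$, the classical expression used in Ref. [6] is

$$
\langle T(\vec i;\vec j)\rangle=\frac1{\mathcal P^\infty_{\vec j}}\sum_{t=0}^\infty\left[(\mathcal W^t)_{\vec j\vec j}-(\mathcal W^t)_{\vec i\vec j}\right]. \tag{2}
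$$

We write $\|\cdot\|$ for the largest absolute row sum of a matrix, which is the $\ell^1$ norm for row vectors. It is multiplicative under $\otimes$. For row vectors we also use the inner product $(\mathbf u,\mathbf v)=\sum_{\vec x}u_{\vec x}v_{\vec x}/\mathcal P^\infty_{\vec x}$. Its norm satisfies

$$\|\mathbf u\|\le\|\mathbf u\|_*\le P_{\min}^{-R/2}\|\mathbf u\|. \tag{3}$$

### B. Spectral bound

Let $\Gamma\ge1$ be an integer such that every eigenvalue $\lambda$ of every $\mathbf W^{(r)}$ satisfies

$$|1-\lambda^2|\le\Gamma(1-|\lambda|^2). \tag{4}$$

Since $|1-\lambda^2|^2=(1-|\lambda|^2)^2+4(\operatorname{Im}\lambda)^2$, this compares the frequency of a mode with its damping. Three cases will be used.

(i) For reversible walkers (detailed balance) the eigenvalues are real, and $\Gamma=1$.

(ii) If all non-real eigenvalues have modulus at most $1-\rho$, we may take $\Gamma=\lceil2/\rho\rceil$. Thus a finite $\Gamma$ exists for all aperiodic walkers.

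(iii) If each walker stays in place with probability at least $a>0$ at every node, we may take $\Gamma=\lceil N/a\rceil$. To see this, write $\lambda=a+(1-a)\mu$, with $\mu$ an eigenvalue of an $N\times N$ stochastic matrix. The Dmitriev–Dynkin theorem [15] states that $|\operatorname{Im}\mu|\le(1-\operatorname{Re}\mu)\cot(\pi/N)$. Also $1-|\lambda|^2\ge2a(1-a)(1-\operatorname{Re}\mu)$. Hence Eq. (4) holds with the constant $1+a^{-1}\cot(\pi/N)\le N/a$.

Condition (4) is preserved by products, because

$$|1-\lambda^2\mu^2|\le|1-\lambda^2|+|\lambda|^2|1-\mu^2|\le\Gamma(1-|\lambda\mu|^2).$$

It therefore holds for all eigenvalues of $\mathcal W^{\rm S}$, with the same $\Gamma$ for every $R$.

We now introduce a discount $s=1-\eta$, with $0<\eta\le1/2$, and the region

$$\Omega=\{\zeta:\ |\zeta|\le1-\eta/2,\ \ |1-\zeta^2|\le6\Gamma(1-|\zeta|)\}.$$

Suppose that $\xi_0$ is an eigenvalue of $\mathcal W^{\rm S}$ and $|\xi-\xi_0|\le\eta/2$. Put $\zeta=s\xi$ and $u=1-|\xi_0|$. Then $1-|\zeta|\ge(u+\eta)/2$ and $|\zeta-\xi_0|\le3\eta/2$, so

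$$|1-\zeta^2|\le2\Gamma u+3\eta\le6\Gamma(1-|\zeta|).$$

Thus $\zeta\in\Omega$.

Let $d=\eta/(4R)$, and let $C_r$ be the boundary of the union of the discs of radius $d$ around the eigenvalues of $\mathbf W^{(r)}$. Its length is at most $2\pi Nd$. For any polynomial $\varphi$, Cauchy's formula applied to each monomial gives

$$
\varphi(s\mathcal W^{\rm S})=\oint_{C_1}\!\cdots\oint_{C_R}\varphi(sz_1\cdots z_R)\bigotimes_{r=1}^R(z_r-\mathbf W^{(r)})^{-1}\frac{dz_r}{2\pi{\rm i}}. \tag{5}
$$

The product $z_1\cdots z_R$ lies within $(1+d)^R-1\le\eta/2$ of an eigenvalue of $\mathcal W^{\rm S}$. The argument of $\varphi$ is therefore in $\Omega$.

For a matrix $\mathbf W$ with eigenvalues $\lambda_1,\dots,\lambda_N$, counted with multiplicity,

$$(z-\mathbf W)^{-1}=\sum_{k=0}^{N-1}\frac{\prod_{l\le k}(\mathbf W-\lambda_l)}{\prod_{l\le k+1}(z-\lambda_l)}.$$

Indeed, after multiplication by $z-\mathbf W$ the sum telescopes to $\mathbf I$, by the Cayley–Hamilton theorem. On $C_r$ the resolvent thus has norm at most $(2/d)^N$. Each integral in Eq. (5) contributes at most $Nd(2/d)^N\le(4/d)^N$.

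For reversible walkers there is a better bound. Then $\mathcal W^{\rm S}$ is self-adjoint for $(\cdot,\cdot)$, and we can use the spectral theorem with Eq. (3). In summary,

$$
\|\varphi(s\mathcal W^{\rm S})\|\le M\max_\Omega|\varphi|,\qquad
M=\begin{cases}P_{\min}^{-R/2}&\text{for reversible walkers},\\ (16R/\eta)^{NR}&\text{in general}.\end{cases} \tag{6}
$$

Only $\log M$ will enter the cost.

### C. Sparse form of the Green's function

For an integer $K\ge1$, set

$$L=24\Gamma K,\qquad J=\lceil\log_2(1/\eta)\rceil,\qquad t_{\max}=4L\,2^J,$$

and consider the set of times

$$\Theta=\{2^{\ell+1}\nu+\chi:\ 0\le\ell\le J,\ \ 0\le\nu<2L+K,\ \ \chi\in\{0,1\}\}.$$

It has $Q=O(\Gamma K\log(1/\eta))$ elements. We show that, on $\Omega$, all powers below $t_{\max}$ can be interpolated from these.

Write $t=2n+\chi<t_{\max}$. If $n<2L$, then $t\in\Theta$ and we put $I_t(\zeta)=\zeta^t$. Otherwise there is an $h=2^\ell$, with $1\le\ell\le J$, such that $Lh\le n<2Lh$. Write $n=\nu h+u$ with $0\le u<h$, put $y=\zeta^2$, and define

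$$I_t(\zeta)=\zeta^\chi y^{\nu h}\sum_{k=0}^{K-1}\binom{u/h}{k}(y^h-1)^k. \tag{7}$$

All exponents of $I_t$ lie in $\Theta$. The binomial coefficients have modulus at most one, so the absolute coefficients of $I_t$ sum to less than $2^K$. For $\zeta\in\Omega$ we have $|1-y|\le6\Gamma(1-|y|)$, and there are two cases.

- If $1-|y|\ge1/(12\Gamma h)$, then $|y|^{\nu h}\le e^{-L/(12\Gamma)}=e^{-2K}$. Hence $|\zeta^t-I_t|\le2^Ke^{-2K}\le2^{-K}$.
- Otherwise $|1-y|<1/(2h)$. Then $|y^h-1|\le1/2$ and $|h\log y|<1$. The full binomial series in Eq. (7) converges to the principal value $(y^h)^{u/h}=y^u$, and its omitted tail is at most $2^{1-K}$.

In both cases

$$|\zeta^t-I_t(\zeta)|\le2^{1-K},\qquad\zeta\in\Omega,\quad t<t_{\max}. \tag{8}$$

We define weights $w_t$ by $\sum_{t\in\Theta}w_t\zeta^t=\sum_{t<t_{\max}}I_t(\zeta)$. Explicitly,

$$
\sum_{t\in\Theta}w_t\zeta^t=(1+\zeta)\left[\sum_{n=0}^{2L-1}y^n+\sum_{h=2,4,\dots,2^J}\ \sum_{\nu=L}^{2L-1}y^{\nu h}\sum_{k=0}^{K-1}b_k(h)(y^h-1)^k\right]. \tag{9}
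$$

Here $b_k(h)=\sum_{u<h}\binom{u/h}{k}$ is the coefficient of $v^k$ in $v/[(1+v)^{1/h}-1]$. Series division and expansion give all the weights in $O(QK)$ operations. They depend only on $\Gamma$, $K$ and $J$.

Since $t_{\max}<8L/\eta$, the errors (8) add up to at most $16L2^{-K}/\eta$. The geometric series beyond $t_{\max}$ contributes at most $(2/\eta)e^{-2L}\le L2^{-K}/\eta$. Thus Eq. (9) approximates $1/(1-\zeta)$ on $\Omega$ within $408\,\Gamma K2^{-K}/\eta$.

The bound (6) extends to $1/(1-\zeta)$ by uniform convergence of its series. For the Green's function $\mathcal G=(\mathbf I-s\mathcal W^{\rm S})^{-1}$ we obtain

$$
\tilde{\mathcal G}=\sum_{t\in\Theta}w_t\,s^t\bigotimes_{r=1}^R\big(\mathbf W^{(r)}\big)^t,\qquad
\|\tilde{\mathcal G}-\mathcal G\|\le\frac\beta2, \tag{10}
$$

for any $0<\beta<1$, provided that

$$K=\left\lceil2\log_2\frac{10^3\,\Gamma M}{\eta\beta}\right\rceil. \tag{11}$$

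The times in $\Theta$ are equally spaced at each level $\ell$. The required powers therefore cost $O(Q)$ products of $N\times N$ matrices per walker. After that, each entry of $\tilde{\mathcal G}$ costs $O(RQ)$ operations.

### D. Mean first-passage time

This subsection applies to both types of motion. Because $\mathcal P^\infty$ is stationary and positive, every communicating class is closed. Hence either $\mathcal S$ is unreachable from $\vec i$, or it is reachable from every configuration in the class of $\vec i$.

Consider an allowed transition $\vec x\to\vec y$. By Kac's lemma, the mean time between two uses of it is at most $1/(\mathcal P^\infty_{\vec x}\mathcal W_{\vec x\vec y})\le R(pP_{\min})^{-R}$. That interval contains a passage from $\vec x$ to $\vec y$. Summing along a shortest path bounds the mean time to a reachable $\mathcal S$, from any configuration of the class, by

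$$H=R\left(\frac N{pP_{\min}}\right)^R. \tag{12}$$

The Markov property then gives $\langle T(T+1)/2\rangle=\sum_{t\ge0}\langle(T-t)^+\rangle\le H^2$.

Let $\mathcal G=(\mathbf I-s\mathcal W)^{-1}$. Write $\mathbf G$ for its $m\times m$ block on $\mathcal S$, and $\mathbf g$ for its row $\vec i$ restricted to $\mathcal S$. Define the row vector $\mathbf f$ by $f_{\vec j}=\langle s^T\mathbb 1\{T<\infty,\ \vec X_T=\vec j\}\rangle$. Decomposing paths at their first visit to $\mathcal S$ gives

$$\mathbf f=\mathbf g\,\mathbf G^{-1}. \tag{13}$$

Decomposing them at all their visits gives $\mathbf G=\sum_{k\ge0}\boldsymbol\Phi^k$, where $\boldsymbol\Phi$ is the matrix of discounted first returns to $\mathcal S$. Its row sums are at most $s$, so $\|\mathbf G^{-1}\|=\|\mathbf I-\boldsymbol\Phi\|\le2$.

Suppose that $\|\tilde{\mathcal G}-\mathcal G\|\le\beta\le1/4$, and let $\tilde{\mathbf f}=\tilde{\mathbf g}\tilde{\mathbf G}^{-1}$. Then $\|\tilde{\mathbf G}^{-1}\|\le4$, and

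$$\|\tilde{\mathbf f}-\mathbf f\|=\left\|\left[(\tilde{\mathbf g}-\mathbf g)-\mathbf f(\tilde{\mathbf G}-\mathbf G)\right]\tilde{\mathbf G}^{-1}\right\|\le8\beta.$$

It remains to remove the discount. If $\mathcal S$ is reachable, then

$$0\le\langle T\rangle-\frac{1-\langle s^T\rangle}\eta\le\frac\eta2\langle T(T-1)\rangle\le\eta H^2.$$

Also, $\mathbf f$ differs from the distribution of $\vec X_T$ by $1-\langle s^T\rangle\le\eta H$ in $\ell^1$. For $0<\varepsilon\le1/2$ we choose

$$\eta=\frac\varepsilon{2H^2},\qquad\beta=\frac{\varepsilon\eta}{16}, \tag{14}$$

and arrive at

$$
\tilde T=\frac{1-\tilde{\mathbf g}\,\tilde{\mathbf G}^{-1}\mathbf 1}\eta,\qquad|\tilde T-\langle T\rangle|\le\varepsilon. \tag{15}
$$

The vector $\tilde{\mathbf f}$ gives the distribution of $\vec X_T$ within $\varepsilon$ in $\ell^1$. Since $T\ge1$, the relative error in Eq. (15) is also at most $\varepsilon$. If $\mathcal S$ is unreachable, then $\mathbf f=0$ and $\tilde T>H+1$, so this case is detected.

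## III. Mean first-encounter times for synchronous random walkers

### A. $R$ random walkers

We now count operations. Put $\bar N=\max(N,m)$ and

$$\Lambda=R\log\frac N{pP_{\min}}+\log\frac\Gamma\varepsilon. \tag{16}$$

Let $\omega>2$ be such that $N\times N$ matrices can be multiplied, and hence inverted [16], in $O(N^\omega)$ operations. For example, we may take $\omega=2.38$ [17].

By Eq. (14), $\log(1/\eta)$ and $\log(1/\beta)$ are $O(\Lambda)$. Equations (6) and (11) then determine $K$ and $Q$. We need the powers in Eq. (10), $m(m+1)$ entries of $\tilde{\mathcal G}$, and one linear system of order $m$.

Exact arithmetic is not required. A rounding error made in each matrix product grows by a factor $O(t)$ in the $t$th power of a stochastic matrix, and $\sum_t|w_t|\le2^Kt_{\max}$. Polynomially many digits therefore keep the additional error in $\tilde{\mathcal G}$ below $\beta/2$. The rounded system can then be solved exactly. We have proved the following.

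**Result 1.** *For synchronous motion and a given $\Gamma$ satisfying Eq. (4), a deterministic algorithm decides whether $\mathcal S$ is reachable. If so, it computes $\langle T\rangle$ and the distribution of $\vec X_T$ within $\varepsilon$. It uses*

$$O\big(Q\,(R\bar N^\omega+K)\big)\ \text{operations},\qquad Q=O(\Gamma K\Lambda), \tag{17}$$

*where $K=O(\Lambda)$ for reversible walkers and $K=O(NR\Lambda)$ in general. For rational data, the bit cost is $\Gamma$ times a polynomial in the input length and $\log(\Gamma/\varepsilon)$.*

The walkers may all be different, and their matrices need not be diagonalizable.

### B. Local and non-local walkers on undirected networks

Normal random walks are reversible, as are the Lévy flights and degree biased walks of Ref. [6]. For fixed exponents, $1/p$ and $1/P_{\min}$ are polynomial in $N$. With $m\le N$ and $\varepsilon\ge N^{-O(R)}$, Eq. (17) becomes

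$$O\big(R^3N^\omega\log^2N\big). \tag{18}$$

This holds on every connected graph, including bipartite ones. For the encounter anywhere, the same entries of $\tilde{\mathcal G}$ also give the $N$ node-by-node encounter times of Ref. [6], by applying Eq. (15) to each target alone.

For $R=2$ and encounters anywhere, put $\mathbf c=\tilde{\mathbf G}^{-1}\mathbf 1$. The values (15) for all starting pairs are the entries of

$$
\frac1\eta\left[\mathbf 1\mathbf 1^{\mathsf T}-\sum_{t\in\Theta}w_ts^t\big(\mathbf W^{(1)}\big)^t\operatorname{diag}(\mathbf c)\Big(\big(\mathbf W^{(2)}\big)^t\Big)^{\mathsf T}\right]. \tag{19}
$$

This takes only $Q$ further matrix products.

### C. Walkers on directed cycles

We next construct networks on which the factor $\Gamma$ is necessary. We use the strong exponential time hypothesis (SETH) [18]. It states that, for every $\alpha>0$, there is a $k$ for which $k$-SAT on $v$ variables cannot be solved in time $O(2^{(1-\alpha)v})$.

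Take a formula with $v$ variables, all of which occur, and $R\ge2$ distinct clauses of at most $k$ literals. Split the variables into $\lceil v/b\rceil$ blocks of size at most $b=\lceil2\log_2v\rceil$. Give each block its own prime between $2^b$ and $2^{b+1}$; enough primes exist for large $v$. Their product is $Y\le2^{v+o(v)}$.

An integer $t$ assigns values to a block if its residue modulo that prime is below $2^{\text{block size}}$. The values are the binary digits of the residue. Let $A_r$ be the set of $t$ that assign values to all blocks meeting clause $r$, and that satisfy this clause. It has a period $Y_r\le2^{(b+1)k}=v^{O(k)}$. Call $t$ *good* if it belongs to every $A_r$. By the Chinese remainder theorem, the good $t\in\{1,\dots,Y\}$ correspond one-to-one to the satisfying assignments.

The network has one cycle of nodes $(r,x)$, $x\in\mathbb Z_{Y_r}$, for each clause, and two further nodes $j$ and $o$. Thus $N=v^{O(k)}$. For $0<\rho\le1/Y$, define a stochastic matrix $\mathbf D$ as follows:

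- From $(r,x)$, move to $(r,x+1)$ with probability $1-\rho$.
- With the remaining probability, move to $j$ if $x+1\in A_r$, and to $o$ otherwise.
- From $j$ or $o$, move to $o$.

All $R$ walkers use the same positive matrix

$$\mathbf W=(1-\delta)\mathbf D+\frac\delta N\mathbf 1\mathbf 1^{\mathsf T},\qquad\delta=\frac18\Big(\frac\rho8\Big)^R.$$

The matrix $\mathbf D$ is block triangular. Apart from a simple eigenvalue $1$, its eigenvalues are $0$ and $1-\rho$ times roots of unity. On row vectors with zero sum, $\mathbf W$ acts as $(1-\delta)\mathbf D$. Case (ii) of Sec. II B therefore gives $\Gamma=\lceil2/\rho\rceil$.

We have

$$\mathbf W^t=(1-\delta)^t\mathbf D^t+\frac\delta N\sum_{u<t}(1-\delta)^u\,\mathbf 1\mathbf 1^{\mathsf T}\mathbf D^u.$$

The second term has equal rows. Its entries in column $j$ have a value $c(t)\le\delta$, because a walk under $\mathbf D$ visits $j$ at most once. Hence $(\mathbf W^t)_{oj}=c(t)$ and $(\mathbf W^t)_{(r,0),j}=c(t)+a_r(t)$, where $a_r(0)=0$ and

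$$a_r(t)=(1-\delta)^t\rho(1-\rho)^{t-1}\mathbb 1\{t\in A_r\},\qquad t\ge1.$$

Take $\vec j=(j,\dots,j)$, $\vec o=(o,\dots,o)$ and $\vec i=((1,0),\dots,(R,0))$. Equation (2) gives

$$
\mathcal P^\infty_{\vec j}\left[\langle T(\vec o;\vec j)\rangle-\langle T(\vec i;\vec j)\rangle\right]
=\sum_t\Big[\prod_r\big(c(t)+a_r(t)\big)-c(t)^R\Big]=\sigma+E, \tag{20}
$$

where

$$\sigma=\sum_t\prod_ra_r(t)=\Big(\frac\rho{1-\rho}\Big)^R\sum_{t\ge1\ \rm good}z^t,\qquad z=[(1-\delta)(1-\rho)]^R.$$

The remainder $E$ collects fewer than $2^R$ mixed products. Each contains a factor $c(t)\le\delta$ and a factor $a_r(t)$ whose sum over $t$ is at most one. Thus $0\le E\le2^R\delta=(\rho/4)^R/8$.

Suppose that both mean times are known with relative error $\varepsilon=(\rho/4)^R/(32H)$. The probability $\mathcal P^\infty_{\vec j}$ can be computed exactly in polynomial time. Equation (20) then determines $\sigma$ within $\frac3{16}(\rho/4)^R$. For both choices of $\rho$ below, the input length and $\log(1/\varepsilon)$ are $v^{O(k)}$.

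First take $\rho=1/Y$, so that $\Gamma\le2^{v+o(v)}$. If the formula is unsatisfiable, then $\sigma=0$. Otherwise some $t\le Y$ is good, and

$$\sigma\ge(1-\delta)^{RY}(\rho/4)^R\ge\tfrac12(\rho/4)^R.$$

The two cases are distinguished. An algorithm whose cost is $\Gamma^{1-\alpha}$ times a polynomial would therefore solve $k$-SAT in time $2^{(1-\alpha)v+o(v)}$ for every $k$.

Next take $\rho=1/(8RY^2)$. By periodicity,

$$(1-z^Y)\Big(\frac{1-\rho}\rho\Big)^R\sigma=\sum_{1\le t\le Y,\ t\ \rm good}z^t.$$

Each term lies between $1-1/(4Y)$ and $1$, so the sum is within $1/4$ of the number of satisfying assignments. The error in $\sigma$ adds less than $4^{-R}$, and $z^Y$ can be evaluated to sufficient precision by repeated squaring. Rounding recovers that number, whose computation is #P-hard for $k=3$ [19]. We conclude:

**Result 2.** *Computing the mean first-encounter time of synchronous walkers with relative error $\varepsilon$, with $\varepsilon$ given in binary, is #P-hard. Under SETH, for no $\alpha>0$ can it be done in time $\Gamma^{1-\alpha}$ times a polynomial in the input length and $\log(\Gamma/\varepsilon)$. Both statements hold for identical walkers with a positive transition matrix and a single target node.*

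## IV. Mean first-encounter times for asynchronous motion

The construction above needs the walkers to share a clock. Asynchronous motion removes this obstacle, because it is a limit of synchronous motion with long waiting times. For $0<\delta\le1/4$, define

$$\mathbf U^{(r)}=\mathbf I+\frac\delta R\big(\mathbf W^{(r)}-\mathbf I\big),\qquad
\mathcal U=\bigotimes_r\mathbf U^{(r)},\qquad
\mathcal W_\delta=\mathbf I+\frac{\mathcal U-\mathbf I}\delta.$$

Each $\mathbf U^{(r)}$ has the stationary distribution of $\mathbf W^{(r)}$, and is reversible if $\mathbf W^{(r)}$ is. Its diagonal entries are at least $1/2$. By case (iii), these matrices satisfy Eq. (4) with $\Gamma=2N$, whatever the original walkers are.

The diagonal entries of $\mathcal U$ are at least $(1-\delta/R)^R\ge1-\delta$, so $\mathcal W_\delta$ is stochastic. Expanding the tensor product gives

$$\|\mathcal W_\delta-\mathcal W^{\rm A}\|\le\frac{e^{2\delta}-1-2\delta}\delta\le3\delta. \tag{21}$$

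The resolvent of a stochastic matrix at discount $s$ has norm $1/\eta$. With $\delta=\beta\eta^2/6$, the resolvent identity yields

$$\big\|(\mathbf I-s\mathcal W^{\rm A})^{-1}-(\mathbf I-s\mathcal W_\delta)^{-1}\big\|\le\frac{3\delta}{\eta^2}=\frac\beta2.$$

Finally,

$$(\mathbf I-s\mathcal W_\delta)^{-1}=\frac\delta{s+\delta\eta}\,(\mathbf I-s'\mathcal U)^{-1},\qquad s'=\frac s{s+\delta\eta}. \tag{22}$$

The prefactor is at most one, and $\delta\eta\le1-s'\le1/2$. We apply Eq. (10) to $\mathcal U$ with discount $s'$, and obtain the asynchronous Green's function within $\beta$. For rounded arithmetic we halve the tolerance. Since $\log[1/(1-s')]=O(\Lambda)$, the counts of Sec. III A are unchanged.

**Result 3.** *For asynchronous motion, Result 1 holds for all irreducible walkers with $\Gamma=2N$, and for reversible walkers with $\Gamma=1$. The number of terms is $Q=O(N^2R\Lambda^2)$ in general and $Q=O(\Lambda^2)$ for reversible walkers. In particular, the mean first-encounter time and the distribution of the encounter node are computable within $\varepsilon$ in time polynomial in the input length and $\log(1/\varepsilon)$.*

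Equation (19) carries over, with the matrices and discount of Eq. (22) inside the sum and the weights multiplied by its prefactor. Thus, for two normal walkers on any connected undirected graph and either type of motion, all meeting times are obtained within $\varepsilon\ge e^{-N}$ in

$$O\big(N^\omega\log^2(N/\varepsilon)\big) \tag{23}$$

operations. The same holds for edge weights with polynomially bounded ratios. Equation (23) is below the bound $O(N^3\log^2N)$ of Ref. [8] even for $\varepsilon=\exp(-N^{0.3})$. That algorithm is exact once an eigendecomposition is given, whereas ours has a tolerance.

For many walkers a tolerance cannot be avoided. Take $N=2$, and let walker $r$ change node with probability $2^{r-1-R}$. The eigenvalues of $\mathcal W^{\rm A}$ are $1-2^{1-R}n/R$, for $0\le n<2^R$. If only walker 1 starts away from the target, the spectral formula of Ref. [6] gives

$$\langle T\rangle=R\,2^R\sum_{n<2^R,\ n\ \rm odd}\frac1n.$$

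For $R\ge3$, every prime between $2^{R-1}$ and $2^R$ divides the reduced denominator. The exact fraction therefore has exponentially many digits.

## V. Distribution of encounter times

The interpolation (8) also determines the distribution of $T$, through a Galerkin projection of the kind used in Krylov methods [20]. Consider synchronous motion up to a time $\tau\ge1$, and set $\eta=1/(2\tau)$. Then $s^t\ge1/2$ for $t\le\tau$.

Let $\mathcal K$ be the span of the row vectors $\langle\vec x|\mathcal W^t$, with $\vec x\in\mathcal S\cup\{\vec i\}$ and $t\in\Theta$. Its dimension is at most $(m+1)Q$. By Eqs. (3), (6) and (8), every $\langle\vec x|\mathcal W^t$ with such an $\vec x$ and $t\le\tau$ lies within

$$d_0=4M\,2^{-K}P_{\min}^{-R/2}$$

of $\mathcal K$ in the norm $\|\cdot\|_*$.

Let $\mathcal Z$ set the coordinates in $\mathcal S$ to zero. The surviving probability is $\mathbf u_t=\langle\vec i|(\mathcal W\mathcal Z)^t$. With $F(\vec j,t)=\Pr(T=t,\vec X_T=\vec j)$, it satisfies

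$$\mathbf u_t=\langle\vec i|\mathcal W^t-\sum_{t'=1}^t\sum_{\vec j\in\mathcal S}F(\vec j,t')\,\langle\vec j|\mathcal W^{t-t'}.$$

The coefficients $F$ sum to at most one, so $\mathbf u_t$ lies within $2d_0$ of $\mathcal K$.

Let $\Pi$ be the orthogonal projection onto $\mathcal K$, and put $\mathbf v_t=\langle\vec i|(\mathcal W\mathcal Z\Pi)^t$. Then

$$\mathbf u_{t+1}-\mathbf v_{t+1}=\mathbf u_{t+1}(\mathbf I-\Pi)+(\mathbf u_t-\mathbf v_t)\mathcal W\mathcal Z\Pi.$$

The maps $\mathcal Z$ and $\Pi$ are contractions in $\|\cdot\|_*$. So is $\mathcal W$, by Jensen's inequality and stationarity. Therefore

$$\|\mathbf u_t-\mathbf v_t\|_*\le2td_0. \tag{24}$$

Both $\Pr(T>t)=(\mathbf u_t,\mathcal P^\infty)$ and $F(\vec j,t+1)=(\mathbf u_t\mathcal W)_{\vec j}$ are functionals of $\mathbf u_t$ with norm at most one. Replacing $\mathbf u_t$ by $\mathbf v_t$ changes them by at most $\varepsilon/4$, for a suitable $K=O(\log(M\tau P_{\min}^{-R}/\varepsilon))$.

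This reduced model can be constructed efficiently. The vectors spanning $\mathcal K$ are tensor products, as are $\mathcal W$ and $\mathcal P^\infty$, and $\mathcal Z$ changes only $m$ coordinates. All the required inner products are thus short sums of products of single-walker quantities.

For rational data, we round the single-walker factors to polynomially many digits, leaving those with $t=0$ exact. The coefficients of $I_t$ sum to less than $2^K$ in modulus, so this can be done while at most doubling $d_0$. Exact linear algebra gives a basis of the resulting space and the matrix of $\mathcal W\mathcal Z\Pi$ on it. We take its powers by repeated squaring. Polynomially many digits again suffice, since the map is a contraction and the Gram matrix of the basis has polynomial bit length.

The argument also covers continuous time, with each walker jumping at the events of an independent Poisson clock of rate $1/R$. The survival probability is then $\langle\vec i|e^{t(\mathcal W^{\rm A}\mathcal Z-\mathbf I)}\mathbf 1$. Divide $t$ into steps of length $\delta\le1/4$, and replace each step by $\mathcal U\mathcal Z$. Both evolutions are substochastic. On vectors of unit $\ell^1$ norm supported outside $\mathcal S$, one step of each differs by at most $3\delta^2+3\delta^2$, by Taylor expansion and Eq. (21). The total error is at most $6t\delta$. The number of steps enters the cost only through its logarithm, so we obtain:

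**Result 4.** *For synchronous motion, $\Pr(T>t)$ and $F(\vec j,t)$ are computable within $\varepsilon$ in time polynomial in $\Gamma$, the input length, $\log t$ and $\log(1/\varepsilon)$. For Poisson clocks and arbitrary irreducible walkers, the same holds for $\Pr(T>t)$, with no dependence on $\Gamma$.*

## VI. Conclusions

We replaced the sum over $N^R$ collective modes by a polynomial number of products of single-walker propagators. Mean encounter times, at a prescribed node or anywhere, are therefore computable to high precision in polynomial time for all irreducible asynchronous walkers. The same holds for synchronous walkers that are reversible or have a non-negligible probability of staying in place. For general synchronous walkers the cost is linear in the oscillation parameter $\Gamma$, and under SETH this exponent is optimal.

Our bounds are asymptotic, and we have neither optimized the constants nor tested the method numerically. Result 2 concerns high precision, so it leaves open an algorithm for all synchronous walkers with cost polynomial in $1/\varepsilon$. Result 4 treats asynchronous motion only in continuous time. The first encounter of any two among many walkers, whose target set is exponentially large, is also beyond the present method.
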